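\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\er}{\varepsilon}
\newcommand{\za}{\zeta}
\newcommand{\RRe}{\mathrm{Re\,}}
\newcommand{\dom}{\mathcal D}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\UU}{\overline{U}}

\begin{document}

\title[Embeddings with radial growth]{Holomorphic embeddings into $\Cbb^2$ with radial growth and divisible tropical power series}
\author{Claude}
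\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H35; Secondary 14R10, 30D15, 30D35, 32H02, 32M17}


\keywords{Proper holomorphic embedding, radial weight, tropical power series,
Abhyankar--Moh--Suzuki theorem, double point}

\begin{abstract}
Given an unbounded radial weight $w$ on the plane or on the disk, we ask whether $w$ is equivalent to $|f|$ for a proper holomorphic embedding $f$ into $\Cbb^2$. On the plane, we prove a transcendental analog of the Abhyankar--Moh--Suzuki theorem: for a rapid log-convex weight with doubling logarithmic derivative, such an embedding exists if and only if $w(t)$ is equivalent at infinity to $\max_k a_kt^{n_k}$, where each exponent divides the next one. On the disk, we show that an embedding may grow arbitrarily slowly, which answers a question of Globevnik, but that not every log-convex weight occurs, which answers a question of Abakumov and Doubtsov. For regular weights on the disk, the weaker relation $\log|f|\sim\log w$ can be achieved exactly when $w$ has order zero.
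\end{abstract}

\maketitle

\section{Introduction}\label{s_int}

Throughout, $\dom$ is either the unit disk $\Dbb$ or the plane $\Cbb$, and $R\in\{1,+\infty\}$ is its radius. A \textsl{weight} is a continuous non-decreasing unbounded function $w:[0,R)\to(0,+\infty)$; we identify it with the radial function $w(|z|)$ on $\dom$. Two positive functions are \textsl{equivalent}, $u\asymp v$, if $u/v$ and $v/u$ are bounded. The notation $u\sim v$ means that $u/v\to1$. Put
\[
\Phi_w(x)=\log w(e^x),\quad x<\log R.
\]
The weight $w$ is \textsl{log-convex} if $\Phi_w$ is convex. A weight on $\Cbb$ is \textsl{rapid} if $\Phi_w(x)/x\to+\infty$.

\subsection{Approximation by proper holomorphic embeddings}
E.~Abakumov and E.~Doubtsov described the weights that are equivalent to $|f|$ for a holomorphic map $f:\dom\to\Cbb^n$. Up to equivalence, these are the log-convex weights if $\dom=\Dbb$, see \cite{AD15}. If $\dom=\Cbb$, they are the weights for which $\Phi_w$ is a \textsl{tropical power series}, that is, a maximum of linear functions with non-negative integer slopes, see \cite{AD}. We consider the same problem for embeddings into the space of the lowest possible dimension.

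\begin{definition}
A weight $w$ on $\dom$ is \textsl{approximable by an embedding} (in brief, $w\in\dom_\emb$) if there is a proper holomorphic embedding $f:\dom\to\Cbb^2$ with $|f|\asymp w$ on $\dom$.
\end{definition}

J.~Globevnik \cite{G02} constructed proper holomorphic embeddings $\Dbb\to\Cbb^2$ of arbitrarily rapid growth and asked whether arbitrarily slow growth is possible. It is shown in \cite{ADcras, AD} that every log-convex weight on $\Dbb$ is equivalent to the norm of an immersion into $\Cbb^2$ and to the norm of an embedding into $\Cbb^3$. Whether an embedding into $\Cbb^2$ can always be used is asked in \cite[Section~6.1]{AD}.

We answer the first question in the positive and the second one in the negative. Injectivity turns out to restrict the growth of a map into $\Cbb^2$ severely. On the plane, the restriction is arithmetic.

\subsection{Embeddings of the plane and divisibility}
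If $(p,q):\Cbb\to\Cbb^2$ is a polynomial embedding with non-constant components, then one of the numbers $\deg p$, $\deg q$ divides the other. This is the theorem of S.~Abhyankar and T.~Moh \cite{AM75} and M.~Suzuki \cite{Su74}. Equivalently, every polynomial embedding is straightened by an automorphism of $\Cbb^2$. In the latter form the theorem fails for transcendental embeddings, see \cite{BF96, FGR96}. Our main result shows that the divisibility survives when the growth is radial.

\begin{definition}
A weight $w$ on $\Cbb$ is \textsl{divisible} (in brief, $w\in\Cbb_\dv$) if
\[
w(t)\asymp\max\{1,\ a_1t^{n_1},\ a_2t^{n_2},\dots\},\quad t\ge0,
\]
where $a_k>0$, and $n_1<n_2<\dots$ are positive integers such that $n_k$ divides $n_{k+1}$ for all $k$.
\end{definition}

\begin{theorem}\label{t_plane}
Let $w$ be a rapid log-convex weight on $\Cbb$ such that
\begin{equation}\label{e_doub}
\Phi_w'(x+1)\le C\,\Phi_w'(x)\quad\textrm{for all large }x.
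\end{equation}
Then the following properties are equivalent:
\begin{itemize}
\item $w$ is approximable by an embedding $(w\in\Cbb_\emb)$;
\item $|f|\asymp w$ for an injective holomorphic map $f:\Cbb\to\Cbb^2$;
\item $w$ is divisible $(w\in\Cbb_\dv)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r_doub}
Derivatives of convex functions are understood as right derivatives. Condition \eqref{e_doub} says that $tw'(t)/w(t)$ is a doubling function. It holds for the standard weights of finite order, for instance whenever $\log w(t)\asymp t^\rho$ at infinity. If a convex function $\Phi$ differs from $\Phi_w$ by $O(1)$, then
\[
\Phi_w'(x-1)-O(1)\le\Phi'(x)\le\Phi_w'(x+1)+O(1).
\]
Since $\Phi_w'\to+\infty$, condition \eqref{e_doub} is inherited by $\Phi$.
\end{remark}

\begin{example}
Let $\theta>1$, $m_k=\lfloor\theta^k\rfloor$ and $w(t)=\max\{1,\ \max_k t^{m_k}/m_k!\}$. By \cite[Theorem~2]{AD}, this weight is equivalent to the norm of a holomorphic map for every $\theta$. However, $w\in\Cbb_\emb$ if and only if $\theta$ is an integer. Indeed, $\Phi_w$ has slope $m_k$ on an interval whose length tends to $\log\theta$. At the midpoint of this interval, any convex function of the form $\Phi_w+O(1)$ has slope $m_k+O(1)$.
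\end{example}

\subsection{Embeddings of the disk}
For a weight $w$ on $\Dbb$, put
\[
\Lambda(s)=\log w(1-e^{-s}),\quad s\ge0.
\]
No convexity is assumed in the next theorem. The asymptotic relations refer to $s\to+\infty$ and $|z|\to1$.

\begin{theorem}\label{t_disk}
Let $w$ be a weight on $\Dbb$. Each of the following properties is achieved by a proper holomorphic embedding $f:\Dbb\to\Cbb^2$, under the assumption indicated:
\begin{itemize}
\item[(i)] $|f|\le w$ on $\Dbb$, with no assumption on $w$;
\item[(ii)] $|f|\asymp w$, if $\Lambda(s+\Lambda(s))-\Lambda(s)=O(1)$;
\item[(iii)] $\log|f|=\log w+O(\log\log w)$, if $\Lambda(s+1)-\Lambda(s)=O(1)$;
\item[(iv)] $\log|f|\sim\log w$, if $\Lambda(s+1)\sim\Lambda(s)$.
\end{itemize}
\end{theorem}

Part (i) answers Globevnik's question. Part (ii) applies, for example, to all positive powers of $\log\frac e{1-t}$, and part (iii) applies to the weights $(1-t)^{-\alpha}$.

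\subsection{Explicit conditions for regular weights}
For regular weights, the obstruction to injectivity persists even if $|f|\asymp w$ is relaxed to $\log|f|\sim\log w$.

\begin{theorem}\label{t_explicit}
Let $w$ be a weight on $\dom$. Assume that $\Phi_w$ is $\mathcal C^2$-smooth with $\Phi_w'>0$ near $\log R$, and that there exists a finite or infinite limit
\[
\kappa=\lim_{x\to\log R}\frac{\Phi_w(x)\Phi_w''(x)}{\Phi_w'(x)^2}.
\]
\begin{itemize}
\item[(i)] If $\kappa=+\infty$, then $\dom=\Dbb$, and $\log|f|\sim\log w$ for a proper holomorphic embedding $f:\Dbb\to\Cbb^2$.
\item[(ii)] If $0<\kappa<+\infty$, then no holomorphic map $f:\dom\to\Cbb^2$ with $\log|f|\sim\log w$ is injective.
\end{itemize}
\end{theorem}

\begin{remark}
The proof shows that $\kappa\ge1$ if $\dom=\Dbb$, so in this case one of the two alternatives always applies. It also shows that the first one occurs exactly when $w$ has \textsl{order zero}, that is, $\log\log w(t)=o(\log\frac1{1-t})$.
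\end{remark}

\begin{example}
Part (ii) applies to $\exp((1-t)^{-\rho})$ on $\Dbb$ and to $\exp(t^\rho)$ on $\Cbb$, $\rho>0$. It also applies to $\exp((\log t)^\alpha)$, $\alpha>1$, and to $\exp(e^t)$. In particular, the log-convex weight $\exp\frac1{1-t}$ does not belong to $\Dbb_\emb$, which answers the question from \cite{AD}.
\end{example}

\subsection{Organization of the paper}
The embeddings are constructed in Section~\ref{s_constr} as limits of compositions of shears. This is the push-out method of P.~Dixon and J.~Esterle \cite{DE86}, in a form close to that used in \cite{GS95, St97}; the idea of embedding a disk by a Fatou--Bieberbach map goes back to K.~Kasahara and T.~Nishino, see \cite{Steh72}. What we add is the two-sided control of the growth in the conformal parameter.

In Section~\ref{s_div}, we prove that injectivity implies divisibility. The theorem of Abhyankar, Moh and Suzuki is not used. Instead, we study the distance between consecutive turns of the curve, and we borrow the auxiliary polynomial technique from transcendence theory, see \cite{La66}. Theorem~\ref{t_explicit} is proved in Section~\ref{s_explicit} by the negative curvature method familiar from the second main theorem, see \cite{Ne70}. Section~\ref{s_applic} contains applications and lists the cases that remain open.

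\section{Construction of embeddings}\label{s_constr}

\subsection{Setting}\label{ss_set}
We are given integers $1=n_0<n_1<\dots$ with $d_k=n_{k+1}/n_k\in\Nbb$, points $x_0<x_1<\dots$, and linear functions $\ell_k(x)=\log a_k+n_kx$ such that
\[
\ell_k(x_k)=\ell_{k+1}(x_k)=:\log R_k,\qquad
b_k:=\log\frac{R_{k+1}}{R_k}=n_{k+1}(x_{k+1}-x_k)\ge20.
\]
So, $T=\sup_k\ell_k$ coincides with $\ell_k$ on $[x_{k-1},x_k]$. Define polynomials by
\[
v_{-1}=0,\qquad v_0(z)=a_0z,\qquad v_{k+1}=v_{k-1}+R_k\left(v_k/R_k\right)^{d_k},\quad k\ge0.
\]
Put $g_k=(v_k,v_{k-1})$ for even $k$ and $g_k=(v_{k-1},v_k)$ for odd $k$. Then $g_{k+1}=S_k\circ g_k$, where $S_k$ is a shear of $\Cbb^2$. Hence, every $g_k$ is an embedding of $\Cbb$.

Define functions $H_k$ by $\log|v_k|=\ell_k(H_k)$. Then $H_0(z)=\log|z|$ and
\begin{equation}\label{e_incr}
\log|v_{k+1}-v_{k-1}|=\ell_{k+1}(H_k).
\end{equation}
Put $\er_k=2e^{-b_k/4}<1/50$. For $k\ge1$, put $\xi_k=(x_{k-1}+x_k)/2$ and
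\[
V_k=\{H_k<\xi_k\}=\left\{|v_k|<\sqrt{R_{k-1}R_k}\right\},\qquad V=\bigcup_{k\ge1}V_k.
\]

\subsection{An auxiliary lemma}
\begin{lemma}\label{l_shear}
\textup{(a)} For $k\ge0$, outside $V_{k+1}$ we have
\begin{equation}\label{e_H}
n_{k+1}|H_{k+1}-H_k|\le2e^{-n_{k+1}(H_{k+1}-x_k)/2}\le\er_k.
\end{equation}
Also, $\overline{V_k}\subset V_{k+1}$ for $k\ge1$.

\textup{(b)} The maps $g_k$ converge on $V$ to an injective holomorphic immersion $g$.

\textup{(c)} On $V_{k+1}\setminus V_k$, we have $\xi_k\le H_k<x_{k+1}$ and $\log|g|=T(H_k)+O(1)$, with an absolute constant.
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{e_filt}
|v_k|\le\max\left\{2R_k,\sqrt{2R_k|v_{k+1}|}\right\}\le\max\{2R_k,|v_{k+1}|\}\quad\textrm{on }\Cbb.
\end{equation}
If $|v_k|>2R_k$, then $|v_{k-1}|\le|v_k|$ by the induction hypothesis (trivially so for $k=0$). Thus, $|v_{k+1}|\ge|v_k|^2/R_k-|v_k|\ge|v_k|^2/(2R_k)$, as required.

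Outside $V_{k+1}$, we have $|v_{k+1}|\ge R_ke^{b_k/2}$, and \eqref{e_filt} gives
\[
|v_{k-1}/v_{k+1}|\le\sqrt{2R_k/|v_{k+1}|}<1/100.
\]
Together with \eqref{e_incr}, this proves \eqref{e_H}. In particular, $H_k\ge\xi_{k+1}-\er_k/n_{k+1}>x_k$ outside $V_{k+1}$. So, (a) holds.

Consider a point of $\Cbb^2$ with maximum norm $\mu<R_{k+1}/10$, and apply the shears $S_{k+1},S_{k+2},\dots$ to it. As long as the norm does not exceed $2\mu$, the shear $S_j$ moves the point by at most $4\mu^2/R_j$. The sum of these numbers is at most $\mu/2$. Hence, the compositions converge uniformly on the bidisk of radius $R_{k+1}/10$, and the limit changes the norm by a factor between $1/2$ and $3/2$. Being a limit of injective maps with Jacobian $1$, it is injective and has Jacobian $1$. By \eqref{e_filt}, $g_{k+1}$ maps $V_{k+1}$ into this bidisk. This proves (b) and shows that $|g|\asymp\max\{|v_k|,|v_{k+1}|\}$ on $V_{k+1}$.

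On $V_{k+1}\setminus V_k$, we have $|v_{k-1}|\le|v_k|$ by \eqref{e_filt}. So, \eqref{e_incr} gives $H_k<x_{k+1}$ and
\[
\log|g|=\max\{\ell_k(H_k),\ell_{k+1}(H_k)\}+O(1)=T(H_k)+O(1).\qedhere
\]
\end{proof}

\subsection{Proof of the implication $w\in\Cbb_\dv\Rightarrow w\in\Cbb_\emb$}
Let $w\in\Cbb_\dv$ be as in Theorem~\ref{t_plane}. So, $\Phi_w=T+O(1)$ at $+\infty$, where $T$ is a tropical power series whose slopes successively divide one another. By Remark~\ref{r_doub}, $T$ satisfies \eqref{e_doub}. The slope at least doubles at each corner of $T$, hence the number of corners in an interval of length one is bounded.

Delete every linear piece along which $T$ increases by less than $20$. The lengths of these pieces tend to zero, so only boundedly many of them are consecutive. Thus, $T$ changes by $O(1)$, and the remaining pieces can only become longer. By Remark~\ref{r_doub}, there is $\rho>0$ such that the new series satisfies
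\begin{equation}\label{e_rho}
T'(x')\le Ce^{\rho(x'-x)}T'(x)\quad\textrm{for all large }x\le x'.
\end{equation}
Replace finitely many initial pieces by a single piece of slope $1$. We arrive at the setting of subsection~\ref{ss_set}, with $x_k\to+\infty$, $n_1\ge4\rho$, and with \eqref{e_rho} valid for $x\ge x_0$.

At a point outside $V$, the sequence $H_k$ would be bounded by \eqref{e_H}, while $H_k\ge\xi_k\to+\infty$. So, $V=\Cbb$. Let $z\in V_{j+1}\setminus V_j$ and $0\le k<j$. By \eqref{e_H}, we have $H_{k+1}\ge H_j-1/n_{k+1}\ge x_{j-1}-1/n_{k+1}$ at $z$. We insert this bound into \eqref{e_H} and apply \eqref{e_rho}:
\[
n_j\bigl|H_j(z)-\log|z|\bigr|\le C\sum_{k<j}\frac{n_j}{n_{k+1}}e^{-2\rho(x_{j-1}-x_k)}\le C\sum_{k<j}\frac{n_{k+1}}{n_j}\le C.
\]
By \eqref{e_rho}, the ratios $d_k$ are bounded. Since $H_j(z)<x_{j+1}$, the slope of $T$ between $H_j(z)$ and $\log|z|$ is $O(n_j)$. Therefore, Lemma~\ref{l_shear}(c) gives $\log|g(z)|=T(\log|z|)+O(1)$ for large $|z|$. Take a point $p\notin g(\Cbb)$. Then $f=g-p$ is a proper embedding without zeros, and $|f|\asymp w$. \qed

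\subsection{Proof of Theorem~\ref{t_disk}}
Put $s(z)=\log\frac1{1-|z|}$, so that $\log w(z)=\Lambda(s(z))$.

\begin{lemma}\label{l_disk}
Let $s_0\ge0$, $s_{k+1}\ge s_k+1$ and $\Lambda_{k+1}=\Lambda_k+b_k$, where $20\le b_0\le b_1\le\dots$. Then there exist a proper holomorphic embedding $f:\Dbb\to\Cbb^2$ without zeros and a partition of $\Dbb$ into relatively compact sets $Z_k$ such that, for large $k$ and $z\in Z_k$,
\[
\Lambda_{k-1}-C\le\log|f(z)|\le\Lambda_{k+1}+C,\qquad
s_{k-1}-E_k\le s(z)\le s_k+E_k,
\]
where $E_k=C+2\sum_{j\le k}e^{-b_j/4}$.
\end{lemma}

\begin{proof}
Let $n_{k+1}$ be the power of $2$ in $[b_ke^{s_k},2b_ke^{s_k})$. These numbers strictly increase. Put $R_k=e^{\Lambda_k}$ and $x_k=-\sum_{j\ge k}b_j/n_{j+1}$. We are in the setting of subsection~\ref{ss_set}, with $x_k\to0$ and
\[
|\xi_{k+1}|\asymp e^{-s_k},\qquad|\xi_{k+1}|\ge10/n_{k+1}.
\]
Put $\tau_k=2\er_k/n_{k+1}$; then $\tau_k\ge\sum_{j\ge k}\er_j/n_{j+1}$. Outside $V$, \eqref{e_H} gives $H_k\ge\xi_j-\tau_k$ for all $j\ge k$, so $H_k\ge-\tau_k$. On $V_{j+1}\setminus V_j$, $j\ge k$, we have $H_j<0$ by Lemma~\ref{l_shear}(c), so $H_k\le\tau_k$. Hence, $V$ is bounded and $|H_k|\le\tau_k$ on $\partial V$.

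Let $\Omega$ be the component of $V$ containing $0$. By the maximum principle, $\Omega$ is simply connected. Let $G$ be its Green function with pole at $0$. Denote by $m_k$ and $M_k$ the minimum and the maximum of $G/|\xi_k|$ on the compact set $\Omega\cap\partial V_k$. Both $G$ and $H_k$ are harmonic on $\Omega\setminus\overline{V_k}$. Comparing the boundary values, we obtain
\[
m_k(-H_k-\tau_k)\le G\le M_k(-H_k+\tau_k)\quad\textrm{on }\Omega\setminus V_k.
\]
On $\partial V_{k+1}$, we have $|H_k-\xi_{k+1}|+\tau_k\le3\er_k/n_{k+1}\le\er_k|\xi_{k+1}|/2$. Therefore, $M_{k+1}\le e^{\er_k}M_k$ and $m_{k+1}\ge e^{-\er_k}m_k$. By the maximum principle,
\[
m_{k+1}|\xi_{k+1}|\le G\le M_k|\xi_k|\quad\textrm{on }\Omega\cap(V_{k+1}\setminus V_k).
\]
Let $\varphi:\Dbb\to\Omega$ be a conformal map with $\varphi(0)=0$, so that $G(\varphi(z))=-\log|z|$. Put $Z_0=\varphi^{-1}(V_1)$, $Z_k=\varphi^{-1}(V_{k+1}\setminus V_k)$ and $f=g\circ\varphi-p$, where $p\notin g(\Omega)$. The bounds for $s(z)$ follow from those for $G$. The bounds for $|f|$, and hence the properness, follow from Lemma~\ref{l_shear}(c).
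\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_disk}]
(i) Take $\Lambda_k=20k$; then $E_k\le C+k$. Let $s_k$ increase so fast that $\Lambda(s_{k-1}-2k)\ge40k$. Then $|f|\le w$ on $Z_k$ for large $k$, and it remains to multiply $f$ by a small constant.

In the other cases, we start with a large $\Lambda_0$, specify the numbers $b_k$, and choose $s_k$ so that $\Lambda(s_k)=\Lambda_k$.

(ii) Let $b_k=b$ be a large constant. By assumption, $s_{k+1}\ge s_k+\Lambda_k$. Since $E_k\le\Lambda_{k-2}$ for large $k$, we have $s_{k-2}\le s(z)\le s_{k+1}$ on $Z_k$. So, both $\log|f|$ and $\log w$ are equal to $\Lambda_k+O(1)$ on $Z_k$.

(iii), (iv) Take $b_k=b(\Lambda_k)$, where
\[
b(y)=20+8\log y+\sup\{\Lambda(s+1)-\Lambda(s):\ \Lambda(s)\le y\}.
\]
Then $s_{k+1}\ge s_k+1$ and $e^{-b_k/4}\le\Lambda_k^{-2}$, so the numbers $E_k$ are bounded by an integer $q\ge1$. Hence, on $Z_k$, both $\log|f|$ and $\log w$ lie between $\Lambda_{k-q-1}-C$ and $\Lambda_{k+q}+C$. It remains to note that $b(y)=O(\log y)$ in case (iii), and $b(y)=o(y)$ in case (iv).
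\end{proof}

\section{Proof of Theorem~\ref{t_plane}: injectivity implies divisibility}\label{s_div}

\subsection{Setting}
Let $f:\dom\to\Cbb^2$ be an injective holomorphic map with $|f|\asymp w$. Until subsection~\ref{ss_models}, $\dom$ and $w$ are arbitrary. Put $F(\za)=f(e^\za)$, $\za=x+iy$, and let $\Phi(x)$ be the mean of $\log|F(x+iy)|$ over $0\le y\le2\pi$. The function $\Phi$ is smooth and convex, $\Phi=\Phi_w+O(1)$, and
\begin{equation}\label{e_E}
\bigl|\log|F(\za)|-\Phi(\RRe\za)\bigr|\le E
\end{equation}
for a constant $E$. For a holomorphic map $G$ into $\Cbb^2\setminus\{0\}$, let $[G]$ denote the induced map into $\mathbb P^1$, and let $[G]^\#=|\det(G,G')|/|G|^2$ be its spherical derivative.

The plan is as follows. Where $\Phi'$ is almost constant, the curve winds around a complex line. We show that the relative distance between its consecutive turns decays exponentially. This forces the curve to be close to an algebraic one at the next place where $\Phi'$ changes. There the number of turns is multiplied by the degree of the algebraic curve.

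\subsection{Distance between consecutive turns}
Suppose that $n=\Phi'(x)>2$ and
\begin{equation}\label{e_flat}
|\Phi'-n|<Kn/r\quad\textrm{on }[x-r/n,\,x+r/n].
\end{equation}
We always assume that $r$ is large in terms of $E$ and $K$; the implied constants in this subsection depend only on $E$ and $K$. For $\RRe\za=x$, the map $G(s)=e^{-s}F(\za+s/n)/|F(\za)|$ satisfies $|G|\asymp1$ for $|\RRe s|<r$. By Cauchy's estimates, $G'=O(1/r)$ and $G''=O(1/r^2)$ for $|s|\le20$. In particular, for such $s$,
\begin{equation}\label{e_cone}
\begin{gathered}
F(\za+s/n)=e^sF(\za)+O(|F(\za)|/r),\\
F'(\za)=nF(\za)+O(n|F(\za)|/r),\qquad[F]^\#(\za)=O(n/r).
\end{gathered}
\end{equation}
Put
\[
D(\za)=\min_{|s-2\pi i|\le1}|F(\za+s/n)-F(\za)|,\qquad U(\za)=\log\frac{|F(\za)|}{D(\za)}.
\]
We have $D>0$, since $f$ is injective and $n>2$. By \eqref{e_cone}, the minimum is attained at a point $s=2\pi i+O(1/r)$. So, a small relative change of $n$ does not affect $D$. Let $\UU(x)$ denote the mean of $U(x+iy)$ over $0\le y\le2\pi$.

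Fix a large constant $A=A(E)$. A point $x$ is called \textsl{flat} if $n>2$ and \eqref{e_flat} holds with $K=1$, $r=A$. The set of flat points is open.

\begin{lemma}\label{l_return}
\textup{(a)} Assume \eqref{e_flat}. Let $F=(X,Y)$ in unitary coordinates, let $h=Y/X$, and let $|h(\za)|\le1$. Then there is a unique point $\sigma(\za)=\za+(2\pi i+O(1/r))/n$ with $X(\sigma(\za))=X(\za)$. It depends holomorphically on $\za$, and
\begin{equation}\label{e_U}
e^{-U}\asymp|h\circ\sigma-h|,\qquad h\circ\sigma-h=\frac{2\pi i}n\,h'+O(r^{-2})
\end{equation}
at $\za$. In particular, $U\ge\log r-O(1)$.

\textup{(b)} The functions $-\log D$ and $U$ are subharmonic where $\RRe\za$ is flat. Hence, $\UU-\Phi$ is convex on each interval of flat points.
\end{lemma}

\begin{proof}
(a) The existence and uniqueness of $\sigma$ follow from \eqref{e_cone} and Rouch\'e's theorem. Near $F(\sigma(\za))$, the corresponding piece of the curve is a graph over the $X$-axis with bounded slope. So, $D(\za)$ is comparable to the vertical distance $|X(\za)|\,|h(\sigma(\za))-h(\za)|$. The second relation in \eqref{e_U} is Taylor's formula, because $h'=O(n/r)$ and $h''=O(n^2/r^2)$.

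(b) We use the argument of Oka's lemma on the distance function. Let $D(\za_0)=|p|$, where $p=F(\za_0')-F(\za_0)$. The minimum is an interior one, so $p$ is orthogonal to $F'(\za_0')\ne0$. By the implicit function theorem, there are holomorphic functions $\za'(\za)$ and $\tau(\za)$ near $\za_0$ such that $F(\za')-F(\za)=\tau p$, $\za'(\za_0)=\za_0'$ and $\tau(\za_0)=1$. The harmonic function $-\log|\tau p|$ lies below the continuous function $-\log D$ and touches it at $\za_0$. Thus, $-\log D$ is subharmonic.
\end{proof}

\subsection{Heavy intervals}
Put $K_0=8E+1$. A compact interval $I$ is called \textsl{heavy} if $|I|\int_I\Phi''\ge K_0$. As usual, $aI$ denotes the concentric interval of length $a|I|$.

\begin{lemma}\label{l_heavy}
There exist $\er\in(0,\frac1{2A})$ and $M\in\Nbb$ with the following property. Let $2<n\le\Phi'\le(1+\er)n$ on an interval $J$. If $I_1,\dots,I_m$ are heavy, and $5I_1,\dots,5I_m$ are disjoint subsets of $J$, then $m\le M$.
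\end{lemma}

\begin{proof}
If $|I|\int_{3I}\Phi''>12K_0$, then one of the six equal parts $I'$ of $3I$ is heavy, and $5I'\subset5I$. This step can be repeated only finitely many times, since $\Phi''$ is continuous. So, we may assume that each $I=I_j$ satisfies $|I|\int_{3I}\Phi''\le12K_0$. The number $r=n|I|\ge K_0/\er$ is large if $\er$ is small. We claim that then
\begin{equation}\label{e_Ulog}
U(\za)=\log r+O(1),\quad\RRe\za\in I.
\end{equation}

The lower bound is given by Lemma~\ref{l_return}(a), which applies on $2I$. If the upper bound fails, then there is a sequence of such intervals with $r\to\infty$ and of points $\za_0=x_0+iy_0$, $x_0\in I$, with $U(\za_0)-\log r\to+\infty$. Let $c$ be the center of $I$. The maps
\[
s\mapsto F(c+iy_0+|I|s)\,e^{-\Phi(c)-\Phi'(c)|I|s},\quad|\RRe s|<3/2,
\]
are bounded above and below in norm. Passing to a subsequence, we obtain a limit $G$ such that $\log|G(s)|$ is within $E$ of a bounded convex function $\Psi(\RRe s)$, and
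\[
\Psi(1)+\Psi(-1)-2\Psi(0)\ge K_0/2>4E.
\]
By the minimum principle on a strip, $\log|G|$ is not harmonic. So, $[G]$ is not constant. Let $s_0$ be a limit point of $(x_0-c)/|I|$, and take a small circle around $s_0$ on which $[G]^\#>0$. By \eqref{e_U}, $U-\log r$ is bounded above on the corresponding circles in the $\za$-plane. Since $U$ is subharmonic, the same bound holds at $\za_0$. This contradiction proves \eqref{e_Ulog}.

All points of the convex hull of the intervals $I_j$ are flat, so $\UU$ is convex there. Discarding at most one interval, we may treat the increasing and the decreasing parts of $\UU$ separately. The two cases are symmetric. Let $\UU$ increase along $I_1<\dots<I_p$. Then $|I_j|\le C|I_p|$ by \eqref{e_Ulog}. Since $\UU-\Phi$ is convex,
\[
\UU'\ge\sum_{j<p}\frac{K_0}{|I_j|}\ge\frac{(p-1)K_0}{C|I_p|}\quad\textrm{on }I_p.
\]
By \eqref{e_Ulog}, the oscillation of $\UU$ on $I_p$ is bounded. Hence, $p$ is bounded.
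\end{proof}

\subsection{Profiles and models}\label{ss_models}
From now on, $\dom=\Cbb$ and $w$ is as in Theorem~\ref{t_plane}. By Remark~\ref{r_doub}, $\Phi'\to+\infty$ and $\Phi'(x+1)\le B\Phi'(x)$ for large $x$, where $B>1$ is a constant. We pass to subsequences without changing the notation.

Let $x_\nu\to+\infty$ and $n=n_\nu=\Phi'(x_\nu)$. We may assume that the limit
\[
\Psi(t)=\lim_{\nu\to\infty}\bigl(\Phi(x_\nu+t/n)-\Phi(x_\nu)\bigr),\quad t\in\Rbb,
\]
exists. We call $\Psi$ the \textsl{profile} at $(x_\nu)$. It is convex, and $1/B\le\Psi'\le B$. For each $\nu$, the entire maps
\[
s\mapsto e^{-\Phi(x_\nu)}F(x_\nu+iy+s/n),\quad y\in\Rbb,
\]
form a compact connected set, and the union of these sets is a normal family. So, we may assume that the sets converge in the Hausdorff sense, for the topology of locally uniform convergence. The limit set is compact and connected; its elements are called the \textsl{models} at $(x_\nu)$. Every model $g$ satisfies
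\begin{equation}\label{e_model}
\bigl|\log|g(s)|-\Psi(\RRe s)\bigr|\le E,\quad s\in\Cbb.
\end{equation}

The derivative $\Psi'$ has finite positive limits at $\pm\infty$. Therefore:

\smallskip\noindent
$(*)$\quad Given $r$, if $|t|$ is large enough, then \eqref{e_flat} holds with $K=1$ at the point $x_\nu+t/n$ for all large $\nu$, locally uniformly in $t$.
\smallskip

\noindent
If $\Psi$ is linear, then the same is true for every $t$.

\begin{lemma}\label{l_slope}
If the profile at $(x_\nu)$ is linear, then $\liminf_{\nu\to\infty}\UU'(x_\nu)/n_\nu>0$.
\end{lemma}

\begin{proof}
The argument below applies to every subsequence, so it suffices to prove the estimate along a subsequence.

\textit{Step 1: a non-linear profile to the left of $x_\nu$.}
Fix numbers $\theta_0<\dots<\theta_{M+1}$ in $(\frac1{1+\er},1)$ and choose points $x^j_\nu<x_\nu$ with $\Phi'(x_\nu^j)=\theta_jn$. Suppose that the profiles at all the sequences $(x_\nu^j)$ are linear. Consider $J=(x_\nu^j,x_\nu^{j+1})$. The integral of $\Phi''$ over $J$ is $(\theta_{j+1}-\theta_j)n$. For a fixed $t$, the part of $J$ within distance $t/n$ of the endpoints contributes $o(n)$. The rest is covered by Whitney intervals $I$ with $5I\subset J$ and $\sum|I|^{-1}\le Cn/t$. If $t$ is large, then one of them is heavy. We obtain $M+1$ heavy intervals, contrary to Lemma~\ref{l_heavy}.

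So, there are points $x_\nu^*<x_\nu$ with a non-linear profile $\Psi$ and with $n^*=\Phi'(x_\nu^*)=\theta n$, $\frac1{1+\er}<\theta<1$. Since the profile at $(x_\nu)$ is linear, $n(x_\nu-x_\nu^*)\to\infty$. All points of $[x_\nu^*+2A/n^*,\,x_\nu]$ are flat for large $\nu$.

\textit{Step 2: $U$ is bounded above on the lines $\RRe\za=x_\nu^*+3A/n^*$.}
Suppose not. In the variable $s$ used to define the models at $(x_\nu^*)$, the function $U$ locally differs from a positive harmonic function by $O(1)$; see \eqref{e_U}. By Harnack's inequality, for a suitable choice of $y=y_\nu$ we have $U\to+\infty$ locally uniformly on $\{\RRe s>2A\}$. Let $g$ be a corresponding model and let $\beta=\Psi'(+\infty)$. By $(*)$ and \eqref{e_cone}, for every $s$ with large real part there is a point $\sigma(s)$ such that $g(\sigma(s))=g(s)$, and
\[
\sigma(s)=s+2\pi i/\beta+o(1),\qquad g'=\beta g+o(|g|),\qquad[g]^\#=o(1),
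\]
uniformly as $\RRe s\to+\infty$. The map $g$ is constant on each forward orbit of $\sigma$. By \eqref{e_model}, such an orbit stays at a bounded distance from a vertical line, and it moves upward in steps close to $2\pi/\beta$. Hence, the oscillation of $[g]$ on a vertical strip of any fixed width tends to zero as the strip moves to $+\infty$.

Take a large $t_1$ and unitary coordinates $g=(X,Y)$ with $Y(t_1)=0$. Let $t_2\le+\infty$ be maximal such that $|Y/X|<1$ on $\Pi=\{t_1<\RRe s<t_2\}$. This strip is wide. On $\Pi$, the function $X'/X$ is close to $\beta$, so $\log X$ is univalent and $(\log X)\circ\sigma=\log X+2\pi i$. Thus, apart from margins of bounded width, we have $Y/X=H(X)$ on $\Pi$, where $H$ is holomorphic in an annulus. The oscillation of $H$ on each circle $|X|=\mathrm{const}$ is small, the mean of $H$ is the same on all these circles, and $H$ is small on the innermost ones. So, $Y/X$ is small on the whole of $\Pi$, and $t_2=+\infty$.

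Therefore, $H$ is holomorphic at infinity, and $Y-H(\infty)X$ is bounded on a right half-plane. By \eqref{e_model}, this entire function is bounded on $\Cbb$ and tends to zero as $\RRe s\to-\infty$. So, it vanishes, and $\log|g|$ is harmonic. By \eqref{e_model}, $\Psi$ is linear, a contradiction.

\textit{Step 3.}
We have $\UU(x_\nu^*+3A/n^*)\le C$. By $(*)$ and Lemma~\ref{l_return}(a), there is a fixed $t>3A$ such that $\UU(x_\nu^*+t/n^*)\ge C+1$ for large $\nu$. By convexity, $\UU'(x_\nu)\ge n^*/t$.
\end{proof}

\subsection{The models are algebraic}
\begin{lemma}\label{l_alg}
For every sequence $x_\nu\to+\infty$, there is a non-zero polynomial $P$ on $\Cbb^2$ such that $P\circ g=0$ for all models $g$ at $(x_\nu)$.
\end{lemma}

\begin{proof}
To simplify the notation, we translate $x_\nu$ to $0$ and divide $F$ by $e^{\Phi(x_\nu)}$. So, $F$, $\Phi$ and $U$ now depend on $\nu$, and $\Phi(0)=0$, $\Phi'(0)=n$.

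\textit{Step 1: the turns are exponentially close in the mean.}
By Helly's theorem, we may assume that $\Phi'/n$ converges on $[-1,0)$ to a monotone function with values in $[1/B,1]$. On a left neighborhood of $0$, the limit varies by a factor less than $1+\er$. By Lemma~\ref{l_heavy}, along any subsequence there are at most $M$ points of this neighborhood near which the mass of $\Phi''$ tends to infinity. Passing to subsequences at most $M$ times, we find $t_0\in(0,1/4)$ such that $\int\Phi''$ is bounded on each compact subset of $(-4t_0,0)$.

On such compact sets, \eqref{e_flat} holds with $r\asymp n$. The profile at $-3t_0$ is linear. By Lemma~\ref{l_slope} and the convexity of $\UU$, there is $c_0>0$ such that
\begin{equation}\label{e_mean}
\liminf_{\nu\to\infty}\UU(x)/n\ge c_0\quad\textrm{for all }x\in(-2t_0,0).
\end{equation}

\textit{Step 2: a pointwise estimate.}
Let $\Pi$ be the cylinder $\{-2t_0<\RRe\za<0\}/2\pi i\Zbb$. The statements of this step hold on each compact subset of $\Pi$ for large $\nu$. By \eqref{e_cone}, $[F]^\#=O(1)$. So, by \eqref{e_U}, on small disks of fixed size $U$ differs from a positive harmonic function by $O(1)$. Harnack's inequality and \eqref{e_mean} show that $e^{-U}$ is exponentially small in $n$. The second relation in \eqref{e_U} now gives $[F]^\#=O(1/n)$.

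Thus, in suitable unitary coordinates, $h=Y/X\to0$. By \eqref{e_cone}, $X'/X=\Phi'+O(1)$. So, the winding number $N$ of $X$ around the cylinder is $\Phi'+O(1)$; in particular, $n/(2B)\le N\le2n$. We may write $X=\mathrm{const}\cdot e^{N\omega}$, where $\omega=\za+O(1/n)$ is a new coordinate on the cylinder. In this coordinate, $\sigma$ is the translation by $2\pi i/N$. Since $f$ is injective, the functions
\[
\Delta_j(\omega)=h(\omega+2\pi ij/N)-h(\omega),\quad0<j<N,
\]
have no zeros. We claim that
\begin{equation}\label{e_tube}
|\Delta_1|\le e^{-c_0N/3}.
\end{equation}
It is essential that the exponent does not depend on the compact set.

The positive harmonic functions $-N^{-1}\log|\Delta_1|$ converge, along a subsequence, either to $+\infty$ or to a harmonic function $u$ on $\Pi$. Only the second case needs attention. In this case, $\Delta_1'/(N\Delta_1)\to\lambda:=-u_x+iu_y$. Hence,
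\[
\frac{\Delta_j(\omega)}{\Delta_1(\omega)}=\sum_{k=0}^{j-1}\frac{\Delta_1(\omega+2\pi ik/N)}{\Delta_1(\omega)}\to\sum_{k=0}^{j-1}e^{2\pi ik\lambda(\omega)}
\]
for each fixed $j$. If $\lambda$ is not constant, then these limits have no zeros by Hurwitz's theorem. So, $\lambda$ omits $\mathbb Q\setminus\Zbb$ and, being an open map, it omits $\Rbb$. This is impossible, because $u_y$ vanishes somewhere by periodicity. Therefore, $\lambda$ is a real constant, and $u$ depends only on $x$. By \eqref{e_U} and \eqref{e_mean}, $u\ge c_0/2$. This proves \eqref{e_tube}.

\textit{Step 3: an auxiliary polynomial.}
Fix an integer $q>16B^2$, and put
\[
c=\min\{c_0/4,\ t_0/2\},\qquad t=4c/q^2<t_0/2.
\]
Let $P$ be a polynomial of degree at most $q$ whose largest coefficient has modulus one. The function $P\circ F$ is bounded on $\Pi$. By \eqref{e_tube}, it differs by $O(Ne^{-c_0N/3})$ from its average over the $N$ translations $\omega\mapsto\omega+2\pi ij/N$. This average has the form $\sum_{j\in\Zbb}p_je^{jN\omega}$, where the numbers $p_j$ depend linearly on $P$. Since $(q+1)(q+2)/2>q^2/2+1$, we can choose $P=P_\nu$ so that $p_j=0$ for $0\le j\le q^2/2$.

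Apply Cauchy's estimates on $\RRe\omega=-t_0$ for $j<0$, and on $\RRe\omega=-t/2$ for $j>q^2/2$. On the curve $\RRe\omega=-t$, we obtain
\[
|P_\nu\circ F|\le C\left(Ne^{-c_0N/3}+e^{-t_0N/2}+e^{-q^2tN/4}\right)\le Ce^{-cN}.
\]
Recall that $P_\nu\circ F$ is an entire function of $e^\za$. By the maximum principle, the same estimate holds for $\RRe\za=-2t$. For $\RRe\za=2t$, we have $|P_\nu\circ F|\le Ce^{2qBnt}$. By the three-circles theorem,
\[
|P_\nu\circ F|^2\le C\exp\left(-\frac{cn}{2B}+\frac{8Bcn}q\right)\to0\quad\textrm{uniformly on }\RRe\za=0.
\]
Let $P$ be a limit point of the polynomials $P_\nu$. For every model $g$, the entire function $P\circ g$ vanishes on the imaginary axis, hence everywhere.
\end{proof}

The non-singularity assertion of the next lemma is akin to the smoothness of limits of embedded disks studied by M.~Lyubich and H.~Peters \cite{LP14}. Here it follows from Lemma~\ref{l_slope}.

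\begin{lemma}\label{l_gamma}
For every sequence $x_\nu\to+\infty$, there exist $\alpha>0$ and a polynomial map
\[
\gamma(u)=\gamma_1u+\dots+\gamma_du^d,\qquad\gamma_j\in\Cbb^2,\quad\gamma_1\ne0,\quad\gamma_d\ne0,
\]
birational onto its image, such that each model at $(x_\nu)$ has the form $g(s)=\gamma(c_ge^{\alpha s})$ with $|c_g|\asymp1$.
\end{lemma}

\begin{proof}
The image of each model lies in exactly one irreducible component of $\{P=0\}$. The set of models is connected, so this component $\Gamma$ is the same for all of them. Let $\gamma:\widetilde\Gamma\to\Gamma$ be the normalization. By \eqref{e_model}, $0\in\Gamma$, and a model $g$ lifts to a non-constant holomorphic map $\tilde g:\Cbb\to\widetilde\Gamma\setminus\gamma^{-1}(0)$. The target is a compact Riemann surface with at least two punctures. By Picard's theorem, we may assume that $\widetilde\Gamma=\Cbb$ and $\gamma^{-1}(0)=\{0\}$.

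Let $d$ be the degree of the polynomial map $\gamma$, and let $\mu$ be its order at $0$. Then $|\gamma(u)|\asymp\max\{|u|^\mu,|u|^d\}$. By \eqref{e_model}, the harmonic function $\log|\tilde g|$ is $O(1+|\RRe s|)$. So, $\tilde g=c_ge^{\alpha s}$, where $\alpha=\Psi'(-\infty)/\mu$ and $|c_g|\asymp1$.

Suppose that $\mu\ge2$. Fix a negative $t$ of large modulus. On the line $\RRe s=t$, the passage to the next turn multiplies $\tilde g(s)$ by a number close to $e^{2\pi i/\mu}\ne1$. The normalization $\gamma$ is injective near $0$, and the set of models is compact. Therefore, $\UU(x_\nu+t/n)$ is bounded above. By $(*)$ and Lemma~\ref{l_return}(a), there is $t'<t$ such that $\UU(x_\nu+t'/n)>\UU(x_\nu+t/n)$ for large $\nu$.

Let $t_\nu\to-\infty$ so slowly that all points of $[x_\nu+t_\nu/n,\,x_\nu+t/n]$ are flat and the profile at $(x_\nu+t_\nu/n)$ is linear. By convexity, $\UU'(x_\nu+t_\nu/n)<0$. This contradicts Lemma~\ref{l_slope}. So, $\mu=1$.
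\end{proof}

\subsection{End of the proof of Theorem~\ref{t_plane}}
Put
\[
\delta(x)=\max\left\{\frac{|\det(F(\za),F(\za'))|}{|F(\za)|\,|F(\za')|}:\ \RRe\za=\RRe\za'=x\right\}.
\]
Suppose that $\delta(x)\le1/2$, and let $v=F(x)/|F(x)|$. Then $|\langle F,v\rangle|\ge|F|/2$ on the line $\RRe\za=x$. Let $N(x)$ be the winding number of $\langle F(x+iy),v\rangle$, $0\le y\le2\pi$. It is constant on every interval on which $\delta\le1/2$. The mean of $\log|\langle F,v\rangle|$ over vertical lines is a convex minorant of $\Phi$, and its slope at $x$ is $N(x)$. Hence,
\begin{equation}\label{e_line}
L_x(x'):=\Phi(x)-1+N(x)(x'-x)\le\Phi(x'),\quad x'\in\Rbb.
\end{equation}
Taking $x'=x\pm1$, we see that $N(x)\asymp\Phi'(x)$ for large $x$.

For a sequence $(x_\nu)$, the functions $\delta(x_\nu+t/n)$ converge locally uniformly to a continuous function $\delta_\infty(t)$ determined by the models. By Lemma~\ref{l_gamma}, $\delta_\infty(t)\to0$ as $t\to\pm\infty$. If $d=1$, then $\delta_\infty\equiv0$. If $d\ge2$, then $\gamma(\Cbb)$ is not a line, so $\delta_\infty>0$ everywhere. We now verify two assertions.

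\smallskip
(a) \textit{For each $\delta_0>0$ there is $C$ such that, for large $x$, the interval $[x-C/\Phi'(x),\,x]$ contains a point where $\delta<\delta_0$.}

Otherwise, we would obtain a sequence for which $\delta_\infty\ge\delta_0$ on $(-\infty,0]$.

\smallskip
(b) \textit{There is $\delta_0\in(0,1/2)$ such that $N(x)$ divides $N(x')$ whenever $1/\delta_0<x<x'\le x+1$ and $\delta(x),\delta(x')<\delta_0$.}

Otherwise, there are points $x_\nu\to+\infty$ and $x_\nu'\in(x_\nu,x_\nu+1]$ such that
\begin{equation}\label{e_bad}
\delta(x_\nu)\to0,\qquad\delta(x_\nu')\to0,\qquad N(x_\nu)\nmid N(x_\nu').
\end{equation}
Since $N(x_\nu)\ne N(x_\nu')$, there is a first point $x_\nu^*\in(x_\nu,x_\nu')$ where $\delta=1/2$. Apply Lemma~\ref{l_gamma} at $(x_\nu^*)$, with $n=\Phi'(x_\nu^*)$. We have $d\ge2$, so $\delta_\infty>0$. Thus, $n(x_\nu^*-x_\nu)\to\infty$ and $n(x_\nu'-x_\nu^*)\to\infty$.

Let $t$ be large and $x_\nu^\pm=x_\nu^*\pm t/n$. For all models $g$, the vectors $g(-t)$ and $g(t)$ are equal to $c_ge^{-\alpha t}\gamma_1$ and $c_g^de^{d\alpha t}\gamma_d$, up to small relative errors. Therefore, for large $\nu$, the quotient
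\[
\frac{\langle F(x_\nu^++iy),\gamma_d\rangle}{\langle F(x_\nu^-+iy),\gamma_1\rangle^d}
\]
has positive real part for all $y$. On the two lines, $[F]$ is close to $[\gamma_d]$ and $[\gamma_1]$, so the numerator and the denominator have winding numbers $N(x_\nu^+)$ and $dN(x_\nu^-)$. Hence,
\[
N(x_\nu^+)=dN(x_\nu^-)=dN(x_\nu).
\]
Letting $t$ tend to $+\infty$ slowly, we obtain \eqref{e_bad} with $x_\nu^+\in(x_\nu,x_\nu')$ in the place of $x_\nu$. After $j$ repetitions, we have points of $[x_\nu,x_\nu+1]$ where $N\ge2^jN(x_\nu)$. For large $j$, this is incompatible with $N\asymp\Phi'$ and $\Phi'(x+1)\le B\Phi'(x)$. So, (b) holds.

\smallskip
Take $\delta_0$ from (b), and let $\mathcal G$ be the set of all sufficiently large $x$ with $\delta(x)<\delta_0$. By (a), any two points of $\mathcal G$ are joined in $\mathcal G$ by an increasing chain with steps at most one. By (b), the values of $N$ on $\mathcal G$ form a sequence of positive integers in which each term divides the next one. So, $T=\sup_{x\in\mathcal G}L_x$ is a tropical power series with such slopes, and $T\le\Phi$ by \eqref{e_line}. Given a large $x$, take $x'\in\mathcal G\cap[x-C/\Phi'(x),\,x]$. Then
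\[
T(x)\ge\Phi(x')-1\ge\Phi(x)-C-1.
\]
Thus, $\Phi_w=T+O(1)$ at $+\infty$, that is, $w\in\Cbb_\dv$.

Every embedding is injective, and the implication $w\in\Cbb_\dv\Rightarrow w\in\Cbb_\emb$ was obtained in Section~\ref{s_constr}. This completes the proof of Theorem~\ref{t_plane}. \qed

\section{Explicit conditions}\label{s_explicit}

Theorem~\ref{t_explicit}(ii) follows from a local statement in which no radial symmetry is assumed.

\begin{proposition}\label{p_double}
Let $\phi$ be a smooth function on a disk $Q\subset\Cbb$ with $\Delta\phi>0$. Let $F_\nu:Q\to\Cbb^2$ be holomorphic maps such that $L_\nu^{-1}\log|F_\nu|\to\phi$ uniformly, where $L_\nu\to+\infty$. Then, for large $\nu$, the equation $F_\nu(\za)=F_\nu(\za')$ has an isolated solution in $Q\times Q$.
\end{proposition}

\begin{proof}
Suppose that there are no isolated solutions along a subsequence. We omit the index $\nu$, and we normalize $dd^c$ so that $dd^c\log|\za|$ is the unit mass at $0$. Choose a closed disk $Q'\subset Q$ on which $d\phi\ne0$, and a smaller concentric closed disk $Q''$. Put $h=[F]$ and $W=\det(F,F')$.

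\textit{Step 1: distribution of zeros.}
Let $l=l_\nu$ be arbitrary linear forms of norm one. We claim that, in $L^1_{\mathrm{loc}}$,
\begin{equation}\label{e_L1}
\begin{gathered}
L^{-1}\log|l\circ F|\to\phi,\qquad L^{-1}\log|W|\to2\phi,\\
L^{-1}\log|\det(F(\za),F(\za'))|\to\phi(\za)+\phi(\za').
\end{gathered}
\end{equation}
The corresponding upper bounds hold locally uniformly, by Cauchy's estimates in the case of $W$. Suppose that one of the three relations fails. By the compactness theorem for plurisubharmonic functions and Hartogs' lemma, along a subsequence the left-hand side is smaller than the asserted limit by a positive constant on a fixed open set. In each case, the oscillation of $h$ on a fixed disk tends to zero. So, $|l'\circ F|\ge|F|/2$ on this disk for some unit forms $l'$, and $\phi$ is harmonic there. This contradiction proves \eqref{e_L1}.

Taking $dd^c$ in \eqref{e_L1}, we obtain the following facts, where multiplicities are counted. The function $W$ has $O(L)$ zeros in $Q'$. Each fiber of $h$ has $O(L)$ points in $Q'$. Moreover, given $\eta>0$, for large $\nu$ each fiber has at most $C\eta L$ points in each set $Q'\cap\{|\phi-a|\le\eta\}$, $a\in\Rbb$. These bounds are uniform, because the forms $l_\nu$ are arbitrary. Here and below, $C$ and $c$ denote positive constants independent of $\eta$. Also,
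\begin{equation}\label{e_sph}
\sup_{Q'}\log h^\#\le o(L),\qquad\int_{Q'}|\log h^\#|\,dA=o(L),
\end{equation}
where $dA$ is the area measure.

\textit{Step 2: a lower estimate.}
Let $\Gamma$ be the normalization of the curve $\{h(\za)=h(\za')\}\subset Q\times Q$. This curve is the divisor of $\det(F(\za),F(\za'))$, and the divisor is reduced. By \eqref{e_L1}, its current of integration divided by $L$ converges to the K\"ahler form $\Theta=dd^c(\phi(\za)+\phi(\za'))$.

On $\Gamma$, we have $F(\za')=\lambda F(\za)$, where $\lambda$ is a holomorphic function without zeros. Uniformly on $\Gamma$,
\[
L^{-1}\log|\lambda|=\psi+o(1),\quad\textrm{where }\psi(\za,\za')=\phi(\za')-\phi(\za).
\]
Since $dd^c\psi\wedge\Theta=0$, the measure $dd^c\psi^+\wedge\Theta$ is carried by the hypersurface $\{\psi=0\}$, and it has a positive density on this hypersurface over $Q'\times Q'$.

Let $\chi=\chi_0^4$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, the support of $\chi_0$ lies in $(Q'\times Q')\cap\{|\psi|\le\eta\}$, and $\chi_0=1$ on $(Q''\times Q'')\cap\{\psi=0\}$. By Stokes' theorem,
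\[
\frac1{2L^2}\int_\Gamma\chi\,dd^c\log(1+|\lambda|^2)\to\int\psi^+\,dd^c\chi\wedge\Theta=\int\chi\,dd^c\psi^+\wedge\Theta\ge c.
\]
The components of $\Gamma$ on which $\lambda$ is constant do not contribute to the left-hand side, and from now on we discard them. Let $\rho\,|d\za|$ be the pull-back by $\lambda$ of the complete metric of curvature $-1$ on $\Cbb\setminus\{0,1\}$. This metric has finite area and dominates a multiple of the spherical one. So, for large $\nu$,
\begin{equation}\label{e_lower}
cL^2\le I:=\int_\Gamma\chi\rho^2\,dA(\za)<\infty.
\end{equation}

\textit{Step 3: an upper estimate.}
Call a point of $\Gamma$ exceptional if $\lambda=1$ there or if $\za$ is not a local coordinate there. If $W(\za')\ne0$, then the curve is a smooth graph over $\za$ near $(\za,\za')$. If, in addition, $\lambda=1$ at this point, then we have an isolated solution of $F(\za)=F(\za')$, contrary to the assumption. So, $W(\za')=0$ at all exceptional points.

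Let $e_p$ be the local degree of $\za$ at $p\in\Gamma$. If $W$ has a zero of order $m$ at $\za'$, then the numbers $e_p$ over a point $(\za,\za')$ add up to at most $m+1\le2m$. By Step~1,
\[
\sum_{p\ \mathrm{exceptional}}e_p\,\chi(p)\le C\eta L^2.
\]
Near an exceptional point, $\rho=O(|\tau|^{-e_p})$ in a local coordinate $\tau$. Elsewhere, $\Delta_\za\log\rho=\rho^2$ where $\rho>0$. Therefore,
\[
dd^c\log^+\rho\ge\frac1{2\pi}(\rho^2-1)\,dA(\za)-\sum_{p\ \mathrm{exceptional}}e_p\,\delta_p\quad\textrm{on }\Gamma,
\]
where $\delta_p$ is the unit mass at $p$. Let $dS=dA(\za)+dA(\za')$ be the Euclidean area measure on $\Gamma$. By Step~1, its mass over $Q'\times Q'$ is $O(L)$. Since $|dd^c\chi|\le C_\eta\chi^{1/2}$, we obtain
\begin{equation}\label{e_upper}
I\le C\eta L^2+O(L)+C_\eta\int_\Gamma\chi^{1/2}\log^+\rho\;dS.
\end{equation}

Write $dS=J^2dA(\za)$. Then $J\ge1$ and $\log^+\rho\le\rho/J+\log J$. By the Cauchy--Schwarz inequality,
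\[
\int_\Gamma\chi^{1/2}(\rho/J)\,dS\le C(IL)^{1/2}.
\]
On $\Gamma$, we have $|d\za'/d\za|=h^\#(\za)/h^\#(\za')$. Where this ratio is at most one, $\log J\le1$. Where it is greater than one,
\[
dS\le2\,dA(\za')\quad\textrm{and}\quad\log J\le1+\log h^\#(\za)+|\log h^\#(\za')|.
\]
Each point $\za'\in Q'$ is covered $O(L)$ times, so $\int_\Gamma\chi^{1/2}\log J\,dS=o(L^2)$ by \eqref{e_sph}.

Thus, \eqref{e_upper} gives $I\le C\eta L^2+o(L^2)+C_\eta(IL)^{1/2}$, and hence $\limsup I/L^2\le C\eta$. For small $\eta$, this contradicts \eqref{e_lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_explicit}]
Put $r=\Phi_w/\Phi_w'$. Near $\log R$, we have $r>0$ and $(\log\Phi_w)'=1/r$; also, $r'\to1-\kappa$. If $\dom=\Dbb$, then $\liminf_{x\to0}r(x)=0$, because $\Phi_w$ is unbounded. In particular, $\kappa\ge1$ in this case.

(i) We have $r>0$ and $r'\to-\infty$. So, $\dom=\Dbb$ and $r(x)/|x|\to+\infty$. Hence, $\Phi_w(x/3)\sim\Phi_w(x)$ as $x\to0$, and Theorem~\ref{t_disk}(iv) applies.

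(ii) Since $r'$ is bounded, $r(x)=O(|x|)$ as $x\to\log R$, both for $\Dbb$ and for $\Cbb$. So, $x+tr(x)\to\log R$ uniformly for small $|t|$. For such $t$, we have $r(x+tr(x))/r(x)\to1+(1-\kappa)t$, and hence
\[
\frac{\Phi_w(x+tr(x))}{\Phi_w(x)}\to\phi_0(t):=\exp\int_0^t\frac{d\tau}{1+(1-\kappa)\tau}
\]
uniformly. Here $\phi_0\phi_0''=\kappa(\phi_0')^2>0$. Let $\log|f|\sim\log w$ and $x_\nu\to\log R$. Proposition~\ref{p_double} applies, on a small disk centered at $0$, to
\[
F_\nu(\za)=f\bigl(e^{x_\nu+r(x_\nu)\za}\bigr),\qquad L_\nu=\Phi_w(x_\nu),\qquad\phi(\za)=\phi_0(\RRe\za).
\]
If $f$ were injective, then the equation $F_\nu(\za)=F_\nu(\za')$ would be equivalent to $r(x_\nu)(\za-\za')\in2\pi i\Zbb$, and it would have no isolated solutions.
\end{proof}

\section{Applications}\label{s_applic}

\subsection{The least embedding dimension}
By \cite[Corollary~2.4]{ADcras}, each log-convex weight on $\Dbb$ is equivalent to the norm of a proper holomorphic embedding into $\Cbb^3$. Theorem~\ref{t_explicit}(ii) shows that this result is sharp.

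\begin{corollary}
Let $w$ be a log-convex weight on $\Dbb$ as in Theorem~\ref{t_explicit}, with $\kappa<+\infty$. Then the least $n$ such that $|f|\asymp w$ for a proper holomorphic embedding $f:\Dbb\to\Cbb^n$ is $n=3$.
\end{corollary}

\subsection{Weights of order zero}
The conclusion of Theorem~\ref{t_disk}(iv) cannot be improved to $|f|\asymp w$, even for regular log-convex weights.

\begin{corollary}
Let $w_\beta(t)=\exp\bigl((\log\frac1{1-t})^\beta\bigr)$, $\beta>0$. Then $\log|f|\sim\log w_\beta$ for a proper holomorphic embedding $f:\Dbb\to\Cbb^2$. Moreover, $w_\beta\in\Dbb_\emb$ for $\beta\le1/2$, and $w_\beta\notin\Dbb_\emb$ for $\beta>1$.
\end{corollary}

\begin{proof}
We have $\Lambda(s)=s^\beta$, so the positive assertions follow from Theorem~\ref{t_disk}. Let $\beta>1$ and $w=w_\beta$. Then
\[
x^2\Phi_w''(x)\asymp|x|\Phi_w'(x)\to+\infty\quad\textrm{as }x\to0.
\]
Suppose that $w\in\Dbb_\emb$, and let $\Phi=\Phi_w+O(1)$ be the convex function from Section~\ref{s_div}. Comparing difference quotients, we see that $\Phi'\sim\Phi_w'$. So, if $c>0$ is small and $x$ is close to $0$, then $\Phi'$ varies by a factor less than $1+\er$ on $J=[x,(1-c)x]$. On any subinterval of $J$ of length comparable to $|x|$, the second difference of $\Phi$ tends to infinity as $x\to0$. Such subintervals are eventually heavy, which contradicts Lemma~\ref{l_heavy}.
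\end{proof}

\begin{remark}
We do not know whether $w_\beta\in\Dbb_\emb$ for $1/2<\beta\le1$. In particular, for the power weights $(1-t)^{-\alpha}$, Theorem~\ref{t_disk}(iii) gives the equivalence only up to a power of $\log\frac e{1-t}$. The description of $\Cbb_\emb$ without assumption \eqref{e_doub} also remains open, apart from the regular weights covered by Theorem~\ref{t_explicit}.
\end{remark}

\end{document}
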